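# Γ-convergence of the self-consistent field theory of semiflexible polymers to the Oseen–Frank energy, and Meyer's law for the splay constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long semiflexible chains form nematic phases that strongly resist splay, and de Gennes and Meyer proposed different laws for the growth of the splay constant with chain length. We derive the elasticity of such phases rigorously from self-consistent field theory. The chains are wormlike, have an equilibrium length distribution or infinite length, and interact through the Onsager or Maier–Saupe contact potential. We prove that the free energy Γ-converges in the large-domain limit to the Oseen–Frank energy, with explicit constants satisfying $K_1>3K_2$. No ansatz is made on the density, the degree of order or the symmetry of the orientation distribution. For strongly ordered chains we find the sharp asymptotics of all three constants. The splay constant grows linearly with the mean chain length, as Meyer predicted, until it saturates at the exponentially large distance between hairpins.

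## 1 Introduction

### 1.1 Motivation

Stiff synthetic polymers, DNA, wormlike micelles and chromonic aggregates all form orientationally ordered fluids. On large scales a nematic is described by a director $n$, defined up to sign, and by the Oseen–Frank energy [1]

$$\frac12\int K_1(\nabla\cdot n)^2+K_2(n\cdot\nabla\times n)^2+K_3|n\times\nabla\times n|^2\,dx. \tag{1}$$

A splayed bundle of long chains opens gaps, which must be filled by chain ends or by chains that fold back on themselves. The constant $K_1$ therefore depends on the conformation of whole molecules. In this work we derive (1) from a molecular free energy for such chains and determine this dependence.

### 1.2 Mean-field theories of semiflexible chains

A wormlike chain is a curve whose unit tangent is a Brownian motion on the sphere, decorrelating over the persistence length $\ell_p$. Self-consistent field theory describes a fluid of these chains by the density $f(x,p)$ of segments with position $x$ and tangent $p$. The free energy is the sum of a quadratic interaction and the entropic cost of producing $f$ from non-interacting chains.

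For uniform states of infinite chains with Onsager's interaction, this is the theory of Khokhlov and Semenov [2]. Chains that break and recombine, called equilibrium polymers, were treated in [3]. In non-uniform states the entropy is non-local, because a chain must travel in the direction in which it points.

### 1.3 Elastic constants of polymer nematics

De Gennes [4] argued from the cost of density variations that $K_1$ grows quadratically with chain length. Meyer [5] treated the chain ends as an ideal gas and found linear growth. De Gennes [6] also noted that sharp reversals of a chain, or hairpins, should cut the growth off.

Formal expansions and scaling arguments for long chains were given by Grosberg and Zhestkov [7], Odijk [8], Vroege and Odijk [9], and Petschek and Terentjev [10]. Popadić et al. [11] modelled ends and hairpins as two ideal gases and compared the result with simulations. MacPherson [12] and Qing and Viñals [13] computed the Frank constants of chains of fixed length numerically. They used linear response about a state assumed to be uniform and uniaxial.

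### 1.4 Rigorous large-domain limits

For rigid molecules, the Oseen–Frank energy was obtained from mean-field theory by Liu and Wang [14] and, as a Γ-limit, by Taylor [15]. There the entropy is local. Both the elasticity and the compactness come from a positive non-local term in the interaction.

That term vanishes for the contact interactions of polymer theory, where all the elasticity comes from the entropy. To our knowledge, no rigorous passage to (1) has been given for flexible chains.

### 1.5 Outline of the paper and main results

Section 2 introduces the model. We bound the free energy below by a local bulk energy plus a non-negative transport term. The bulk minimisers are shown in Appendix A to be isotropic or uniaxial. Section 3 gives a short formal calculation of the limit.

Section 4 proves Γ-convergence with compactness (Theorem 4.5). The transport term controls only the derivative $p\cdot\nabla_xf$. Compactness follows from a velocity averaging argument on the set of bulk minimisers.

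Section 5 identifies the limit as (1), with explicit constants (Theorem 5.1). Let $\rho$ be the contour length per unit volume, $\bar L$ the mean chain length and $s$ the scalar order parameter. Theorem 5.2 states that in the limit of strong order, uniformly in $2\ell_p\le\bar L\le\infty$,

$$K_1\sim\frac{k_BT\rho}{2}\Big(\frac1{\bar L}+\frac1{\ell_h}\Big)^{-1},\qquad K_2\sim\frac{k_BT\rho\,\ell_p(1-s)}{6},\qquad K_3\sim k_BT\rho\,\ell_p. \tag{2}$$

Here $\ell_h$ is the hairpin length, whose exponential growth rate we also determine. The form of these laws was predicted in the works cited above. Our contribution is their derivation from the free energy. For finite chains the proof uses the equilibrium length distribution, and chains of a single prescribed finite length are not covered.

## 2 The model

We measure energy in units of $k_BT$ and length in units of $2\ell_p$. The sphere carries its uniform probability measure $dp$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathbb S^2)$. On functions of $p$, the operators $\nabla$, $\operatorname{div}$ and $\Delta$ are those of the sphere. Unless a coordinate is named, *even* and *odd* refer to $p\mapsto-p$.

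The sample is periodic with side $1/\epsilon$, where $0<\epsilon\le1$, and is rescaled to $\mathbb T^3=\mathbb R^3/\mathbb Z^3$. We write $\iint$ for integration over $\mathbb T^3\times\mathbb S^2$. A state is a non-negative $f\in L^1(\mathbb T^3\times\mathbb S^2)$.

### 2.1 Pairwise interactions

Segments at the same point interact through a kernel $B$, and we write $Bf(p)=\int B(p,q)f(q)\,dq$. Contour length has chemical potential $\mu\in\mathbb R$, and each chain end has fugacity $z\ge0$.

**Assumption 2.1.** The kernel is

$$B(p,q)=v+\kappa|p\times q|^a,\qquad v\ge0,\quad\kappa>0,\quad1\le a\le2.$$

If $z=0$, then $\mu>0$.

Onsager's interaction is $a=1$, $v=0$. The case $a=2$ is the Maier–Saupe interaction with an isotropic repulsion.

### 2.2 Entropy

A chain is a path $(x_t,p_t)$ of the diffusion with generator

$$\mathcal L=\Delta+\epsilon\,p\cdot\nabla_x,$$

where $t$ is arc length. For a smooth field $U(x,p)$, the total weight of chains of all lengths starting at $(x,p)$ is

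$$\Psi_U(x,p)=\int_0^\infty\mathbb E_{x,p}\exp\Big(\int_0^LU(x_t,p_t)\,dt\Big)\,dL.$$

The ideal gas of these chains has pressure $z^2\iint\Psi_U$. The entropic free energy is its Legendre transform,

$$S_\epsilon(f)=\sup\Big\{\iint\big(Uf-z^2\Psi_U\big):\ U\in C^\infty,\ \iint\Psi_U<\infty\Big\}.$$

The case $z=0$ describes infinite chains. We first give a formula of Donsker–Varadhan type [16].

**Proposition 2.2.** We have $S_\epsilon(f)=\sup_{w\in C^\infty}J_\epsilon(f,w)$, where

$$J_\epsilon(f,w)=-\iint\Big[f\big(\Delta w+|\nabla w|^2+\epsilon\,p\cdot\nabla_xw\big)+z\big(fe^{-w}+e^w\big)\Big].$$

*Proof.* The first round bracket equals $e^{-w}\mathcal Le^w$. Given $w$ and $\tau>0$, put $U=-e^{-w}(\mathcal Le^w+\tau)$. By Itô's formula,

$$e^{w(x_L,p_L)}e^{\int_0^LU}+\tau\int_0^Le^{\int_0^tU}\,dt$$

is a martingale, so $\tau\Psi_U\le e^w$. Taking $\tau=z$ if $z>0$, and $\tau\to0$ if $z=0$, gives $S_\epsilon(f)\ge J_\epsilon(f,w)$.

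Conversely, suppose $\iint\Psi_U<\infty$. The Feynman–Kac semigroup $P_t$ is strongly continuous on $L^1$, and $P_t\Psi_U-\Psi_U=-\int_0^tP_L1\,dL$. Hence $(\mathcal L+U)\Psi_U=-1$ in distributions.

The rotation fields of the sphere and their iterated brackets with $p\cdot\nabla_x$ span every tangent space. By Hörmander's theorem [17], $\Psi_U$ is smooth. It is also strictly positive. Take $w=\ln(z\Psi_U)$ if $z>0$, and $w=\ln\Psi_U$ if $z=0$. Then $J_\epsilon(f,w)\ge\iint(Uf-z^2\Psi_U)$. ∎

### 2.3 Re-writing the energy

For $z=0$, the next step is the known splitting of a Donsker–Varadhan functional into symmetric and antisymmetric parts; see [18]. Define

$$I(f)=\iint\big(|\nabla\sqrt f|^2-2z\sqrt f\big),$$

$$D_\epsilon(f,\phi)=-\iint\Big[\epsilon f\,p\cdot\nabla_x\phi+f|\nabla\phi|^2+2z\sqrt f\,(\cosh\phi-1)\Big],$$

with $I(f)=+\infty$ unless $\nabla\sqrt f\in L^2$.

**Proposition 2.3.** Let $f\in H^1(\mathbb T^3\times\mathbb S^2)$ be bounded above and away from zero, and let $w$ be smooth. Then

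$$J_\epsilon(f,w)=I(f)+D_\epsilon\big(f,w-\tfrac12\ln f\big). \tag{3}$$

Moreover, $S_\epsilon(f)\ge I(f)+D_\epsilon(f,\phi)$ for every state $f$ and every smooth $\phi$.

*Proof.* Put $\psi=\sqrt f$ and $\phi=w-\ln\psi$. Identity (3) follows by integrating by parts on the sphere and using

$$2\psi\nabla\psi\cdot\nabla w-\psi^2|\nabla w|^2=|\nabla\psi|^2-\psi^2|\nabla\phi|^2,\qquad fe^{-w}+e^w=2\psi\cosh\phi,$$

together with $\iint f\,p\cdot\nabla_x\ln\psi=\frac12\iint p\cdot\nabla_xf=0$.

The inequality is clear for $f=0$. Otherwise, take smooth strictly positive probability densities $\eta$ on $\mathbb T^3$ and $k$ on $\mathrm{SO}(3)$, and set

$$F(x,p)=\int f(x+y,Rp)\,\eta(y)k(R)\,dy\,dR.$$

Then $F$ is smooth and positive, and $|\nabla_x\ln F|\le\sup|\nabla_x\ln\eta|$.

The functional $J_\epsilon$ is affine in $f$ and invariant under simultaneous translation of $f$ and $w$. A simultaneous rotation in $p$ changes it by at most $|R-\mathrm{Id}|\,\|f\|_{L^1}\sup|\nabla_xw|$. With $w=\frac12\ln F+\phi$ we obtain

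$$I(F)+D_\epsilon(F,\phi)=J_\epsilon(F,w)\le S_\epsilon(f)+C(f,\eta,\phi)\int|R-\mathrm{Id}|\,k(R)\,dR.$$

Let first $k$ and then $\eta$ concentrate at the identity. Under $L^1$ convergence, $I$ is lower semicontinuous and $D_\epsilon(\cdot,\phi)$ is continuous, which proves the claim. ∎

### 2.4 The bulk energy and the total energy

For real $\psi\in H^1(\mathbb S^2)$, define the bulk energy

$$\mathcal E(\psi)=\|\nabla\psi\|^2-2z\langle1,\psi\rangle-\mu\|\psi\|^2+\tfrac12\langle\psi^2,B\psi^2\rangle.$$

Let $\mathcal E_0$ be its infimum and $\mathcal M$ its set of non-negative minimisers. For $\psi\in\mathcal M$ put

$$V_\psi=B\psi^2-\mu,\qquad H_\psi=-\Delta+V_\psi.$$

**Proposition 2.4.** The following hold.

1. $\mathcal E(\psi)\ge\frac12\|\psi\|_{H^1}^2-C$.
2. $\mathcal M$ is non-empty and compact in $C^2$. Its elements are even, strictly positive, and solve $H_\psi\psi=z$.
3. For $\psi\in\mathcal M$ and $\phi\in H^1$,
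$$\langle\psi\phi,H_\psi(\psi\phi)\rangle=\int\big(\psi^2|\nabla\phi|^2+z\psi\phi^2\big)\,dp. \tag{4}$$
In particular $H_\psi\ge0$, and $H_\psi$ is coercive on odd functions, uniformly over $\mathcal M$.
4. For $\psi_1,\psi_2\in\mathcal M$, we have $\|\psi_1^2-\psi_2^2\|_{H^1}\le C\|\psi_1^2-\psi_2^2\|$.

*Proof.* If $\|\nabla\psi\|^2\ge(2|\mu|+3)\|\psi\|^2$, part 1 is immediate. The unit vectors of $L^2$ satisfying the reverse inequality form a compact set, and $B>0$ almost everywhere. So in the remaining case $\langle\psi^2,B\psi^2\rangle\ge c\|\psi\|^4$, and part 1 follows again.

Minimisers exist by the direct method, and $\mathcal E(|\psi|)\le\mathcal E(\psi)$. Small positive constants have negative energy, so minimisers are non-zero. The Euler–Lagrange equation is $H_\psi\psi=z$, with uniformly Lipschitz potentials. Elliptic regularity gives compactness, and the strong maximum principle gives positivity.

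Integration by parts gives (4). Thus $H_\psi$ is positive definite if $z>0$, and has kernel $\mathbb R\psi$ if $z=0$. Since $V_\psi$ is even, in either case $\psi$ is even and $H_\psi$ is positive definite on odd functions. Uniformity follows from compactness.

Finally, $\chi=\psi_1-\psi_2$ solves $H_{\psi_1}\chi=(V_{\psi_2}-V_{\psi_1})\psi_2$. Testing with $\chi$ gives $\|\chi\|_{H^1}\le C\|\chi\|$. Part 4 follows because $\psi_1+\psi_2$ is bounded in $C^1$ and bounded away from zero. ∎

The next result is proved in Appendix A. It is not needed until Section 5.

**Proposition 2.5.** Every $\psi\in\mathcal M$ has the form $h(p\cdot n)$, where $n\in\mathbb S^2$ and the *profile* $h\in C^1[-1,1]$ is even and non-decreasing on $[0,1]$. If $h$ is not constant, then:

1. $\int p\otimes p\,\psi\,dp=c\,\mathrm{Id}+b\,n\otimes n$ with $b>0$;
2. $h$ is isolated in $L^2(0,1)$ among the profiles of elements of $\mathcal M$.

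**Definition 2.6.** The rescaled excess free energy is

$$\mathcal F_\epsilon(f)=\frac1{\epsilon^2}\Big(S_\epsilon(f)+\int_{\mathbb T^3}\Big[\tfrac12\langle f,Bf\rangle-\mu\langle1,f\rangle\Big]dx-\mathcal E_0\Big).$$

By Proposition 2.3, for every smooth $\phi$,

$$\mathcal F_\epsilon(f)\ge\frac1{\epsilon^2}\int_{\mathbb T^3}\big[\mathcal E(\sqrt f)-\mathcal E_0\big]dx+\frac1{\epsilon^2}D_\epsilon(f,\epsilon\phi). \tag{5}$$

## 3 Heuristic gradient expansion

The following calculation suggests the limit and is not used in the proofs. Let $z>0$, let $\psi(x,\cdot)\in\mathcal M$ vary smoothly, and take $U=-V_\psi$. Then $q=z\Psi_U$ solves $(H_\psi-\epsilon\,p\cdot\nabla_x)q=z$, so formally

$$q=\psi+\epsilon H_\psi^{-1}(p\cdot\nabla_x\psi)+\epsilon^2H_\psi^{-1}\big(p\cdot\nabla_xH_\psi^{-1}(p\cdot\nabla_x\psi)\big)+\cdots.$$

Insert this in the pressure $z\iint q$ and use $H_\psi\psi=z$. The first-order term vanishes, and the pressure falls by $\epsilon^2$ times

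$$\mathcal F_0(\psi^2)=\int_{\mathbb T^3}\big\langle p\cdot\nabla_x\psi,\ H_\psi^{-1}(p\cdot\nabla_x\psi)\big\rangle\,dx. \tag{6}$$

We take (6) as the definition of $\mathcal F_0(f)$ when $\psi=\sqrt f$ satisfies $\psi(x,\cdot)\in\mathcal M$ for almost every $x$ and $\nabla_x\psi\in L^2$. We denote this class by $H^1(\mathbb T^3;\mathcal M)$, and set $\mathcal F_0=+\infty$ outside it. Since $p\cdot\nabla_x\psi$ is odd, (6) also makes sense for $z=0$.

## 4 Γ-convergence

### 4.1 Preliminary results

Let $Y_1,Y_2,\dots$ be an orthonormal basis of real spherical harmonics, and set

$$j_i[g](x)=\int p\,Y_i(p)\,g(x,p)\,dp,\qquad\bar g(p)=\int_{\mathbb T^3}g(x,p)\,dx.$$

Let $\mathsf P=\nabla_x\Delta_x^{-1}\operatorname{div}_x$ be the projection onto gradient fields on $\mathbb T^3$.

The next estimate rests on the observation behind velocity averaging [19]: the symbol $p\cdot k$ vanishes only for a null set of directions $p$.

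**Proposition 4.1.** There are $N$ and $C$ with the following property. If $\psi_1,\psi_2:\mathbb T^3\to\mathcal M$ are measurable and $g=\psi_1^2-\psi_2^2$, then

$$\|g\|_{L^2(\mathbb T^3\times\mathbb S^2)}\le C\|\bar g\|+C\sum_{i\le N}\|\mathsf Pj_i[g]\|_{L^2(\mathbb T^3)}.$$

*Proof.* We claim that for each $\delta>0$ there is $N$ such that

$$\|w\|^2\le\delta\|w\|_{H^1}^2+N\sum_{i\le N}|\langle(p\cdot\omega)Y_i,w\rangle|^2$$

for all unit vectors $\omega$ and all complex $w\in H^1(\mathbb S^2)$. Otherwise there are counterexamples $w_N,\omega_N$ with $\|w_N\|=1$, and these are bounded in $H^1$. A subsequence converges in $L^2$ to some $w$ with $\|w\|=1$ and $(p\cdot\omega)w=0$ for a unit vector $\omega$. This is impossible.

Apply the claim to each Fourier coefficient $\hat g(k,\cdot)$ with $k\ne0$, taking $\omega=k/|k|$. Summing gives

$$\|g\|_{L^2}^2\le\|\bar g\|^2+\delta\int_{\mathbb T^3}\|g(x,\cdot)\|_{H^1}^2\,dx+N\sum_{i\le N}\|\mathsf Pj_i[g]\|_{L^2}^2.$$

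By Proposition 2.4(4), the middle term is absorbed on the left when $\delta$ is small. ∎

### 4.2 Compactness

**Theorem 4.2.** If $\epsilon\to0$ and $\mathcal F_\epsilon(f_\epsilon)$ is bounded, then a subsequence of $f_\epsilon$ converges in $L^1$ to some $\psi^2$ with $\psi(x,\cdot)\in\mathcal M$ almost everywhere.

*Proof.* By Proposition 2.4(1) and compactness of minimising sequences, for each $\delta>0$ there is $C_\delta$ such that

$$\operatorname{dist}_{L^2}(\psi,\mathcal M)^2\le\delta+C_\delta\big(\mathcal E(\psi)-\mathcal E_0\big)\qquad\text{for all }\psi\ge0.$$

Combine this with (5) for $\phi=0$. We obtain measurable maps $m_\epsilon:\mathbb T^3\to\mathcal M$ with $\sqrt{f_\epsilon}-m_\epsilon\to0$ in $L^2$. Hence $f_\epsilon-m_\epsilon^2\to0$ in $L^1$.

Next take $\phi=\zeta(x)Y_i(p)$ in (5), with $|\zeta|\le1$. Since $f_\epsilon$ is bounded in $L^1$,

$$\Big|\int_{\mathbb T^3}j_i[f_\epsilon]\cdot\nabla_x\zeta\,dx\Big|\le C_i.$$

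So $\operatorname{div}_xj_i[f_\epsilon]$ is a bounded sequence of measures. The operator $\nabla_x\Delta_x^{-1}$ has an integrable kernel, and therefore $\mathsf Pj_i[f_\epsilon]$ is precompact in $L^1$.

The Calderón–Zygmund operator $\mathsf P$ is of weak type $(1,1)$, so $\mathsf Pj_i[f_\epsilon-m_\epsilon^2]\to0$ in measure. Thus $\mathsf Pj_i[m_\epsilon^2]$ is precompact in measure. It is also bounded in $L^4$, because $m_\epsilon$ is uniformly bounded. Hence it is precompact in $L^2$.

The spatial means of $m_\epsilon^2$ are bounded in $C^2(\mathbb S^2)$. Proposition 4.1 now shows that a subsequence of $m_\epsilon^2$ is Cauchy in $L^2$. Its limit has the stated form because $\mathcal M$ is compact. ∎

### 4.3 Liminf inequality

**Theorem 4.3.** If $f_\epsilon\to f$ in $L^1$, then $\liminf\mathcal F_\epsilon(f_\epsilon)\ge\mathcal F_0(f)$.

*Proof.* We may suppose that the lower limit $\ell$ is finite. By Theorem 4.2, $\psi=\sqrt f$ takes values in $\mathcal M$. Passing to the limit in (5) gives, for all smooth $\phi$,

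$$\ell\ge-\iint\big[f\,p\cdot\nabla_x\phi+\psi^2|\nabla\phi|^2+z\psi\phi^2\big]. \tag{7}$$

With $\phi=\pm\zeta(x)Y_i(p)$, this yields $|\int j_i[f]\cdot\nabla_x\zeta|\le\ell+C_i\|\zeta\|_{L^2}^2$. Hence $\operatorname{div}_xj_i[f]\in L^2$ and $\mathsf Pj_i[f]\in H^1$.

Apply Proposition 4.1 to $\psi$ and its translate by $y$. It gives $\|f(\cdot+y)-f\|_{L^2}\le C|y|$. As $f$ is bounded away from zero, $\psi\in H^1(\mathbb T^3;\mathcal M)$.

Integrating by parts in (7) and using (4), we get

$$\ell\ge\int_{\mathbb T^3}\big[2\langle\psi\phi,p\cdot\nabla_x\psi\rangle-\langle\psi\phi,H_\psi(\psi\phi)\rangle\big]dx.$$

By density this holds for all $\phi\in L^2(\mathbb T^3;H^1(\mathbb S^2))$. The choice $\psi\phi=H_\psi^{-1}(p\cdot\nabla_x\psi)$ gives (6). ∎

### 4.4 Limsup inequality

**Proposition 4.4.** For every $\epsilon$ and every state $f$, we have $\mathcal F_\epsilon(f)\le\mathcal F_0(f)$.

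*Proof.* Let $f=\psi^2$ with $\psi\in H^1(\mathbb T^3;\mathcal M)$. For smooth $w$, put $\phi=w-\ln\psi$. Since $2(\cosh\phi-1)\ge\phi^2$, identity (4) gives

$$D_\epsilon(f,\phi)\le\int_{\mathbb T^3}\big[2\epsilon\langle\psi\phi,p\cdot\nabla_x\psi\rangle-\langle\psi\phi,H_\psi(\psi\phi)\rangle\big]dx\le\epsilon^2\mathcal F_0(f).$$

By (3) and Proposition 2.2, $S_\epsilon(f)\le I(f)+\epsilon^2\mathcal F_0(f)$. The result follows because $\mathcal E(\psi(x,\cdot))=\mathcal E_0$. ∎

Together these results give our first main theorem.

**Theorem 4.5.** Under Assumption 2.1, the functionals $\mathcal F_\epsilon$ Γ-converge to $\mathcal F_0$ in $L^1(\mathbb T^3\times\mathbb S^2)$ as $\epsilon\to0$. Sequences of bounded energy have convergent subsequences, and constant sequences are recovery sequences.

**Remark 4.6.** Since $0\le\mathcal F_\epsilon\le\mathcal F_0$, the uniform states given by $\mathcal M$ are global minimisers for every $\epsilon$. Distortions can be forced in two ways. One may add a weak external field $\iint U_0f$ with $U_0\in L^\infty$. One may also require $f$ to agree, outside a subdomain, with a given state of finite limit energy. The first is a continuous perturbation, and the second is a closed constraint respected by constant sequences. In both cases the infima converge, and almost minimisers converge along subsequences to minimisers of the limit.

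## 5 Coefficients in standard form

### 5.1 Frank coefficients

Fix a non-constant profile $h$. Write $u=p_3$, $r=\sqrt{1-u^2}$, $\psi=h(u)$ and $H=H_\psi$. Define the odd functions and positive numbers

$$g_0=r^2h'(u),\qquad g_1=p_1u\,h'(u),\qquad g_2=p_1p_2\,h'(u),\qquad c_i=\langle g_i,H^{-1}g_i\rangle.$$

**Theorem 5.1.** A state has $\mathcal F_0(f)<\infty$ if and only if $f=h(p\cdot n(x))^2$ for a single profile $h$ and a line field with $n\otimes n\in H^1(\mathbb T^3)$. If $h$ is constant, then $\mathcal F_0(f)=0$. Otherwise $\mathcal F_0(f)$ is the Oseen–Frank energy (1), with

$$K_1=\tfrac12c_0+2c_2,\qquad K_2=2c_2,\qquad K_3=2c_1.$$

Moreover, $K_1>3K_2$.

*Proof.* On $[0,1]$, the profile of an element of $\mathcal M$ is its increasing rearrangement, which is a contraction in $L^2$. Suppose $\mathcal F_0(f)<\infty$, and let $h_x$ be the profile at $x$.

For a non-constant profile $h$, the function $x\mapsto\|h_x-h\|$ is in $H^1(\mathbb T^3)$. By Proposition 2.5(2) its values lie in $\{0\}\cup[c,\infty)$ for some $c>0$. It therefore vanishes almost everywhere or almost nowhere. There are at most countably many non-constant profiles. There is at most one constant profile, since on constants $\mathcal E$ is strictly convex in $\psi^2$. So $h_x$ does not depend on $x$.

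If $h$ is not constant, Proposition 2.5(1) gives $n\otimes n\in H^1$. Conversely, such line fields have finite energy because $h\in C^1$.

On each ball the line field has an orientation $n\in H^1$ [20]. At a given point, choose axes with $n=e_3$ and put

$$S=\partial_1n_1+\partial_2n_2,\quad T=\partial_1n_2-\partial_2n_1,\quad d_1=\partial_1n_1-\partial_2n_2,\quad d_2=\partial_1n_2+\partial_2n_1.$$

Then

$$p\cdot\nabla_x\sqrt f=h'(u)\Big[\tfrac12Sr^2+\tfrac12d_1(p_1^2-p_2^2)+d_2p_1p_2+u\,(p_1\partial_3n_1+p_2\partial_3n_2)\Big].$$

The five terms have distinct azimuthal factors, and $H$ is axially symmetric. The integrand of (6) is therefore

$$\tfrac14c_0S^2+c_2(d_1^2+d_2^2)+c_1|\partial_3n|^2.$$

Here $S^2$, $T^2$ and $|\partial_3n|^2$ are the splay, twist and bend terms of (1). With summation over repeated indices,

$$d_1^2+d_2^2=S^2+T^2+2\big(\partial_in_j\,\partial_jn_i-S^2\big).$$

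The last bracket is the distributional divergence of the field $n_j\partial_jn_i-n_i\partial_jn_j$. This field is unchanged under $n\mapsto-n$, so it is defined on the whole torus. The bracket thus integrates to zero, which gives the stated constants.

Finally, let $\theta$ be the azimuth. Since $g_2=\frac12g_0\sin2\theta$, we have $H^{-1}g_2=\frac12\xi(u)\sin2\theta$ for some odd $\xi\ne0$. Hence

$$8c_2=2\langle g_0,\xi\rangle-\langle\xi,H\xi\rangle-4\|\xi/r\|^2<c_0,$$

which is equivalent to $K_1>3K_2$. ∎

### 5.2 Dependence on chain length

In the uniform state $\psi=h(u)$, the number of chains per unit volume is $z\langle1,\psi\rangle$. The density, mean length and order parameter are

$$\rho=\|\psi\|^2,\qquad\bar L=\frac{\rho}{z\langle1,\psi\rangle}\in(0,\infty],\qquad s=1-\frac{3\|r\psi\|^2}{2\rho}.$$

Let $\delta$ be the lowest eigenvalue of $H$, and $\delta+\gamma$ its lowest eigenvalue on odd functions of $u$. The splitting $\gamma$ is the rate, per unit length, at which a long chain forgets whether it points along $n$ or $-n$. We define the hairpin length by $\ell_h=1/\gamma$.

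**Theorem 5.2.** Fix $a\in[1,2]$. Consider any sequence of parameters $(v,\kappa,\mu,z)$ and of corresponding elements of $\mathcal M$ for which $\lambda:=\kappa\rho\to\infty$ and $\bar L\ge1$. Then $1-s\asymp\lambda^{-2/(2+a)}$, and

$$K_1\sim\frac{\rho}{2}\Big(\frac1{\bar L}+\frac1{\ell_h}\Big)^{-1},\qquad K_2\sim\frac{\rho(1-s)}{12},\qquad K_3\sim\frac\rho2,\qquad\ln\ell_h\sim\sqrt\lambda\int_0^\pi(\sin t)^{a/2}\,dt.$$

*Proof.* Put $\sigma=\lambda^{-1/(2+a)}$, $y=r/\sigma$ and $\hat\psi=\psi/\sqrt\rho$, and define

$$W(p)=\lambda\int|p\times q|^a\,\hat\psi(q)^2\,dq.$$

Let $E_0$ and $E_1=E_0+\gamma$ be the lowest eigenvalues of $-\Delta+W$ on even and odd functions of $u$. Let $\varphi_0,\varphi_1$ be the normalised eigenfunctions that are positive for $u>0$. Then

$$H=-\Delta+W-E_0+\delta,\qquad0\le\delta\le\langle\hat\psi,H\hat\psi\rangle=1/\bar L\le1.$$

All constants below are uniform along the sequence.

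*Step 1: concentration.* Compare $\psi$ with a non-negative bump of the same norm supported in a cap of radius $\sigma$. The terms in $\mu$ and $v$ cancel, leaving

$$\|\nabla\hat\psi\|^2+\tfrac12\int W\hat\psi^2\le2/\bar L+C\sigma^{-2}+C\lambda\sigma^a\le C\sigma^{-2}. \tag{8}$$

Consider the average of $|p\times q|^a$ over a circle of latitude in $q$. If $|q_3|\ge\frac12$, Jensen's inequality bounds it below by $|q_3|^ar^a\ge r^a/4$. If $|q_3|<\frac12$, the average of $(p\cdot q)^2$ is at most $\frac12$, so that of $|p\times q|^a$ is at least $\frac12$. Thus $W\ge\lambda r^a/4$, and (8) gives $\int r^a\hat\psi^2\le C\sigma^a$.

Since $\big||p\times q|-r(p)\big|\le r(q)$, it follows that

$$\tfrac14y^a\le\sigma^2W\le C(1+y^a),\qquad W/\lambda\to r^a\ \text{ uniformly}. \tag{9}$$

Testing with even and odd pairs of bumps gives $0\le E_0\le E_1\le C\sigma^{-2}$.

By (4) with $\phi=r$, we have $\langle r\hat\psi,H(r\hat\psi)\rangle\le2$. With (9) this yields $\int y^{2+a}\hat\psi^2\le C\int y^2\hat\psi^2+C$, and so

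$$\int y^{2+a}\hat\psi^2\le C. \tag{10}$$

By (8) and Ladyzhenskaya's inequality, $\|\hat\psi\|_{L^4}^2\le C/\sigma$. The set $\{y\le\eta\}$ therefore has $\hat\psi^2$-mass at most $C\eta$. Hence $\|r\hat\psi\|\asymp\sigma$, which is the claim about $s$. In particular, the profile is eventually non-constant.

*Step 2: the spectral gap.* Restrict eigenfunctions to the upper hemisphere, use coordinates $(p_1,p_2)/\sigma$, and normalise in $L^2$. By (9), along a subsequence $\sigma^2W$ converges locally weak-$*$ to a locally bounded potential $W_\infty\ge y^a/4$ on $\mathbb R^2$.

Eigenfunctions with eigenvalue $O(\sigma^{-2})$ are bounded in $H^1_{\rm loc}$, and are tight by (9). Along a further subsequence they converge in $L^2$ to eigenfunctions of $-\Delta+W_\infty$. This operator has a simple positive ground state, and no other non-negative eigenfunction.

It follows that $\varphi_0$ and $|\varphi_1|$ have the same limit. An even eigenfunction orthogonal to $\varphi_0$ cannot have the same limiting eigenvalue. Thus, with $E_0'$ the second eigenvalue on even functions of $u$,

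$$\big\||\varphi_1|-\varphi_0\big\|\to0,\qquad E_0'-E_0\ge c\sigma^{-2}. \tag{11}$$

Even and odd functions correspond to Neumann and Dirichlet conditions at the equator, so the second odd eigenvalue is at least $E_0'$. Also, (11) and $\langle\hat\psi,H\hat\psi\rangle\le1$ give $\|\hat\psi-\varphi_0\|\to0$.

*Step 3: hairpins.* The eigenfunctions solve $(r^2\varphi_j')'=(W-E_j)\varphi_j$ on $(0,1)$. Their Wronskian gives

$$\gamma\int_0^1\varphi_0\varphi_1\,du=A_0A_1,\qquad A_0=\varphi_0(0),\quad A_1=\varphi_1'(0),$$

and the integral tends to $1$ by (11).

Fix a small $\eta>0$. For large $\lambda$ we have $W>E_j$ on $[0,1-\eta]$, so $\varphi_j$ increases there. We treat three intervals.

- On $[0,\eta]$, comparison with hyperbolic functions gives $|\ln(\varphi_j(\eta)/A_j)|\le C\eta\sqrt\lambda$ for large $\lambda$.
- The non-negative function $w=r^2\varphi_j'/(\sqrt\lambda\,\varphi_j)$ solves $\lambda^{-1/2}w'=(W-E_j)/\lambda-w^2/r^2$ on $(0,1-\eta]$. By (9) and comparison for this Riccati equation, $w\to r^{1+a/2}$ uniformly on $[\eta,1-\eta]$.
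- On the cap $u\ge1-\eta$, Harnack's inequality at scale $\lambda^{-1/2}$ bounds the oscillation of $\ln\varphi_j$ by $C\sqrt{\eta\lambda}$. By normalisation, the maximum on the cap is at least $1$ and the minimum is at most $\eta^{-1/2}$. So $|\ln\varphi_j(1-\eta)|\le C\sqrt{\eta\lambda}$ for large $\lambda$.

Letting $\lambda\to\infty$ and then $\eta\to0$ gives

$$-\lambda^{-1/2}\ln A_j\to\int_0^1r^{a/2-1}\,du=\int_0^{\pi/2}(\sin t)^{a/2}\,dt.$$

This proves the claim about $\ell_h$. In particular $\gamma\to0$.

*Step 4: chain ends.* Write $\psi=\alpha\varphi_0+\chi$ with $\chi\perp\varphi_0$, so that $\alpha^2\sim\rho$. Testing $H\psi=z$ with $\varphi_0$ and with $\chi$ gives

$$z\langle1,\varphi_0\rangle=\delta\alpha,\qquad\langle\chi,H\chi\rangle=z\langle1,\chi\rangle.$$

Nash's inequality $\|\varphi_0\|^2\le C\|\varphi_0\|_{L^1}\|\varphi_0\|_{H^1}$ shows that $\langle1,\varphi_0\rangle\ge c\sigma$. Hence $z\le C\delta\sqrt\rho/\sigma$.

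By (11) and (9) respectively,

$$\int(\sigma^{-2}+W)\chi^2\le C\langle\chi,H\chi\rangle,\qquad\int(\sigma^{-2}+W)^{-1}=o(\sigma^2).$$

The Cauchy–Schwarz inequality now gives $\langle\chi,H\chi\rangle\le o(\sigma^2)z^2\le o(1)\delta^2\rho$. Since $\rho/\bar L=\delta\alpha^2+\langle\chi,H\chi\rangle$, we conclude that

$$1/\bar L=(1+o(1))\,\delta. \tag{12}$$

*Step 5: the Frank constants.* For $i=1,2$, let $R_i=p_ie_3-ue_i$, which is a rotation field. Then $g_i=2X_i\cdot\nabla\psi$ for $i=0,1,2$, where

$$X_0=\tfrac12\nabla u,\qquad X_1=\tfrac12uR_1,\qquad X_2=\tfrac14(p_2R_1+p_1R_2).$$

These fields have divergences $-u$, $p_1/2$ and $0$. Their lengths are at most $r/2$, $1/2$ and $r/4$. By (4) and integration by parts,

$$c_i=\sup_{\phi\ \rm odd}\frac{\Big(\int\psi^2\,(X_i\cdot\nabla\phi+\phi\operatorname{div}X_i)\Big)^2}{\int\big(\psi^2|\nabla\phi|^2+z\psi\phi^2\big)}. \tag{13}$$

For $i=2$, Cauchy–Schwarz gives $c_2\le\|r\psi\|^2/16$. For $i=1$, the optimal $\phi$ has azimuthal factor $\cos\theta$, so $\int\psi^2\phi^2\le\int\psi^2|\nabla\phi|^2$. This gives $\sqrt{c_1}\le\frac12\sqrt\rho+\frac12\|r\psi\|$.

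For matching lower bounds, take a cutoff $\zeta(r)$ equal to $1$ for $r\le\sigma^{3/4}$ and to $0$ for $r\ge2\sigma^{3/4}$, with $|\nabla\zeta|\le C/r$. Put $\phi_1=\zeta p_1$ and $\phi_2=\zeta up_1p_2$. By (10), in the norm of $L^2(\hat\psi^2dp)$,

$$\nabla\phi_1=-2X_1+o(1),\quad|2X_1|=1+o(1),\qquad\nabla\phi_2=-4X_2+o(\sigma),\quad|4X_2|=r+o(\sigma).$$

Since $z\langle1,\psi\rangle\le\rho$, the terms $z\int\psi\phi_i^2$ are $O(\rho\sigma^{3/2})$ and $O(\rho\sigma^3)$ respectively. Inserting $\phi_1,\phi_2$ in (13) therefore gives

$$c_1\sim\rho/4,\qquad c_2\sim\|r\psi\|^2/16.$$

These are the claims about $K_3$ and $K_2$.

For $i=0$, the divergence term in (13) alone would give $\langle u\psi,H^{-1}(u\psi)\rangle$. Estimating the other term by Cauchy–Schwarz,

$$\Big|\sqrt{c_0}-\langle u\psi,H^{-1}(u\psi)\rangle^{1/2}\Big|\le\tfrac12\|r\psi\|=O(\sigma\sqrt\rho).$$

By Steps 1 and 2, $\langle u\psi,\varphi_1\rangle^2\sim\rho$. Expanding in eigenfunctions and using (11),

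$$\langle u\psi,H^{-1}(u\psi)\rangle=\frac{\langle u\psi,\varphi_1\rangle^2}{\delta+\gamma}+O(\rho\sigma^2).$$

As $\delta+\gamma\le2$ eventually, we get $c_0\sim\rho/(\delta+\gamma)$ and $c_2=o(c_0)$. With (12), this proves the formula for $K_1$. ∎

Restoring units gives (2). For Onsager's interaction, the theorem gives $K_2\asymp\rho^{1/3}$ and $K_3\asymp\rho$ at fixed $\kappa$, as predicted in [7, 8]. Counting $n_e=2\rho/\bar L$ ends and $n_h=\rho/(2\ell_h)$ hairpins per unit volume, the splay law reads $K_1\sim\rho^2/(n_e+4n_h)$. This agrees with the ideal-gas model of [11].

**Remark 5.3.** Both regimes of the splay law occur. Fix $v,\kappa,z$ and let $\mu\to\infty$. Since $\langle1,H1\rangle\ge0$, we have $\mu\le(v+\kappa)\rho$, so $\lambda\to\infty$.

If $z=0$, then $K_1\sim\rho\ell_h/2$. If $z>0$, then $\bar L\ge\sqrt\rho/z\to\infty$, while (8) and Nash's inequality give $\bar L\le C\sqrt\rho/(z\sigma)=o(\ell_h)$. In this case we obtain Meyer's law $K_1\sim\rho\bar L/2$.

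## 6 Conclusions

For equilibrium and infinite wormlike chains with Onsager or Maier–Saupe interactions, self-consistent field theory has the Oseen–Frank energy as its large-domain limit. The three constants are matrix elements of the inverse of a single Schrödinger operator on the sphere. At strong order, the splay constant is linear in the mean length until hairpins outnumber chain ends. Within this theory, that decides the question of de Gennes and Meyer in favour of the linear law.

The splitting (3) relies on the sum over chain lengths. We have not found a counterpart for chains of one fixed finite length, and the Γ-limit in that case remains open.

## A Symmetries of the bulk minimisers

We prove Proposition 2.5. The corresponding symmetry question for rigid rods is discussed in [21].

### A.1 Axial symmetry

We replace the components of a minimiser under a reflection group by their absolute values. This is in the spirit of Ginibre's positivity arguments [22] and of Fourier rearrangement [23].

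Expanding $(1-(p\cdot q)^2)^{a/2}$ gives the uniformly convergent series

$$B(p,q)=v+\kappa-\sum_\alpha b_\alpha\,p^\alpha q^\alpha. \tag{14}$$

The sum runs over multi-indices of even length $|\alpha|\ge2$. All $b_\alpha$ are non-negative, and $b_\alpha>0$ when $|\alpha|=2$.

Let $\psi\in\mathcal M$, fix an orthonormal frame, and let $O$ be its open positive octant. Since $\psi$ is even,

$$\psi=\psi_0+\psi_{12}+\psi_{13}+\psi_{23}.$$

Here $\psi_0>0$ is even in each coordinate, and $\psi_{ij}$ is odd in $p_i$ and $p_j$ and even in the third coordinate. Define the Lipschitz function

$$\tilde\psi=\psi_0+\sum_{i<j}\operatorname{sgn}(p_ip_j)\,|\psi_{ij}|.$$

By orthogonality of the components, $\tilde\psi$ has the same mean, $L^2$ norm and Dirichlet energy as $\psi$.

If every entry of $\alpha$ is even, the moment $\int p^\alpha\psi^2$ is also unchanged. If, say, $\alpha_1$ and $\alpha_2$ are odd, then

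$$\Big|\int p^\alpha\psi^2\Big|=16\Big|\int_Op^\alpha(\psi_0\psi_{12}+\psi_{13}\psi_{23})\Big|\le\int p^\alpha\tilde\psi^2. \tag{15}$$

By (14), $\mathcal E(\tilde\psi)\le\mathcal E(\psi)$. So $\tilde\psi$ is a minimiser, and equality holds in (15) when $|\alpha|=2$.

By (14) and (15), the components $\tilde V_{ij}$ of $\tilde V=B\tilde\psi^2-\mu$ are non-positive on $O$. The Euler–Lagrange equation for $\tilde\psi$ gives

$$(-\Delta+\tilde V_0)\tilde\psi_{12}=-\tilde V_{12}\psi_0-\tilde V_{13}\tilde\psi_{23}-\tilde V_{23}\tilde\psi_{13}\ge0\quad\text{on }O,$$

and similarly for the other pairs. By the strong maximum principle, each $\psi_{ij}$ either vanishes identically or has a strict sign on $O$.

Put $A=\int p\otimes p\,\psi\,dp$, so that $A_{ij}=8\int_Op_ip_j\psi_{ij}$ for $i\ne j$. The sign property and equality in (15) show that, in every orthonormal frame,

$$A_{ij}=0\ \Longrightarrow\ \psi_{ij}=0,\qquad\text{and}\qquad A_{12}A_{13}A_{23}\ge0. \tag{16}$$

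Suppose $A$ has three distinct eigenvalues. Rotate its eigenframe through a small angle $\tau$ about a generic axis. The product in (16) becomes $c\tau^3+O(\tau^4)$ with $c\ne0$, which is negative for one sign of $\tau$. Hence two eigenvalues coincide, and $A=c\,\mathrm{Id}+b\,n\otimes n$. The product then equals $b^3(n_1n_2n_3)^2$, so $b\ge0$.

The matrix $A$ is diagonal in every frame containing $n$. By (16), $\psi$ is symmetric in every plane through $n$, so $\psi=h(p\cdot n)$. If $b=0$, this holds for every $n$, and $\psi$ is constant. The identity $(1-u^2)h'=\int_u^1(z-V_\psi h)$ shows that $h\in C^1[-1,1]$.

Finally, let $b>0$ and $0\le u'<u<1$. Choose a frame in which $n=(n_1,n_2,0)$, with

$$n_1=\sqrt{\frac{u+u'}{2u}},\qquad n_2=\sqrt{\frac{u-u'}{2u}}.$$

Then $A_{12}>0$. At the point $p=(un_1,un_2,\sqrt{1-u^2})\in O$ we get $0<\psi_{12}(p)=\frac12(h(u)-h(u'))$. So $h$ is increasing on $[0,1]$.

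### A.2 Isolation of non-constant profiles

Let $X\subset H^1(\mathbb S^2)$ be the space of even functions of $u=p_3$, regarded as functions on $[0,1]$. Call a function $g\in X$ of mean zero *ordered* if

$$G(u):=\int_u^1g\ge0\qquad\text{on }[0,1].$$

*Step 1: if $g\ne0$ is ordered, then $(Bg)'<0$ on $(0,1)$.* Let $-\Delta\Phi=g$. Then $\Phi\in C^1(\mathbb S^2)$ is even, and $\Phi'=G/(1-u^2)\ge0$ for $u>0$. The Laplacian of $|p\times q|^a$ is the integrable kernel $k(p\cdot q)$, where

$$k(t)=a^2(1-t^2)^{a/2-1}-a(a+1)(1-t^2)^{a/2}.$$

The non-constant Taylor coefficients of $k$ are non-negative, and that of $t^2$ is positive. Differentiating $Bg=-B\Delta\Phi$ along the rotation field $R_1$ gives

$$p_1(Bg)'(p_3)=-\kappa\int k(p\cdot q)\,q_1\Phi'(q_3)\,dq.$$

The moment $\int q^\alpha q_1\Phi'(q_3)\,dq$ is positive if $\alpha_1,\alpha_3$ are odd and $\alpha_2$ is even. It vanishes otherwise. Expanding $k$ shows that the right-hand side is negative when $p_1,p_3>0$.

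*Step 2: the second variation.* Let $\psi\in X$ be a non-constant profile, and put $H=H_\psi$. The second variation

$$\mathcal Q(\chi,\xi)=\langle\chi,H\xi\rangle+2\langle\psi\chi,B(\psi\xi)\rangle$$

is non-negative on $X$. We claim that its kernel meets $X_0=\{\chi\in X:\chi\perp\psi\}$ only in $0$.

Give $X_0$ the inner product $\langle\cdot,H\cdot\rangle$, and define $\mathcal T:X_0\to X_0$ by

$$\langle\xi,H\mathcal T\chi\rangle=-2\langle\psi\xi,B(\psi\chi)\rangle\qquad\text{for all }\xi\in X_0.$$

This operator is symmetric. We have $\mathcal T\ge0$ by (14), and $\mathcal T\le1$ because $\mathcal Q\ge0$. So $\mathcal T^m$ converges strongly to the projection $\Pi$ onto $X_0\cap\ker\mathcal Q$.

Let $\mathcal C$ be the closed cone of $\chi\in X_0$ for which $\psi\chi$ is ordered. It contains $(3u^2-1)/\psi$, for which $G=u(1-u^2)$. Every bounded $\chi\in X_0$ has $|G|\le Cu(1-u^2)$. Hence $\mathcal C-\mathcal C$ is dense in $X_0$.

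We show that $\mathcal T$ preserves $\mathcal C$. For $0\ne\chi\in\mathcal C$, the function $\xi=\mathcal T\chi$ solves

$$H\xi=\psi\,\big(c-2B(\psi\chi)\big)$$

for some constant $c$. By Step 1, there is $u_0\in[0,1]$ such that the right-hand side is negative on $(0,u_0)$ and positive on $(u_0,1)$.

Test this equation with the restriction of $\xi$ to a component of $\{\xi>0\}$. Since $H\ge0$, that component must meet $(u_0,1)$. Likewise, every component of $\{\xi<0\}$ meets $(0,u_0)$. So the negative set lies to the left of the positive set. As $\int\psi\xi=0$, we get $\xi\in\mathcal C$.

If $\Pi\ne0$, it follows that $\ker\mathcal Q$ contains some non-zero $\chi\in\mathcal C$. With $G=\int_u^1\psi\chi$,

$$0=\mathcal Q(\chi,\psi)=\int_0^1\psi\chi\Big(\frac z\psi+2B\psi^2\Big)du=\int_0^1G\,\Big(\frac z\psi+2B\psi^2\Big)'du.$$

But $\psi$ is increasing, so $\psi^2-\|\psi\|^2$ is ordered, and $(B\psi^2)'<0$ by Step 1. The last integral is therefore negative. This contradiction proves the claim.

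*Step 3: conclusion.* The $L^2$ and $H^1$ topologies agree on the compact set of profiles. Let $\mathcal N$ be the set of non-constant profiles that are not isolated, and suppose $\psi\in\mathcal N$.

The functional $\mathcal E$ is a polynomial on $X$ with Fredholm Hessian. By the inverse function theorem, $\ker\mathcal Q\ne0$. By Step 2, the kernel is spanned by a single $\chi$ with $\langle\psi,\chi\rangle\ne0$. Lyapunov–Schmidt reduction gives an analytic curve $\psi_\tau=\psi+\tau\chi+O(\tau^2)$ containing all nearby critical points in $X$.

The analytic function $\mathcal E(\psi_\tau)-\mathcal E_0$ has zeros accumulating at $0$, so it vanishes identically. Minimisers have no zeros, since their absolute values lie in $\mathcal M$. Hence $\psi_\tau\in\mathcal N$ for small $\tau$. Along this curve $\|\psi_\tau\|^2$ has non-zero derivative at $\tau=0$.

The norm therefore attains neither its maximum nor its minimum over the compact set $\overline{\mathcal N}$ at a point of $\mathcal N$. But $\overline{\mathcal N}\setminus\mathcal N$ contains at most the constant profile. The maximum and minimum then coincide, which contradicts the variation of the norm along the curve. So $\mathcal N$ is empty, and Proposition 2.5 is proved. ∎
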